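\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{M_{\Sigma}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Spz}{\mathrm{Sp}(2g,\ZZ)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Quantum relations from a single line]{The quantum relations of the
moduli space of stable bundles from a single line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's theorem on the first quantum correction
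to the relations in the cohomology of $\M$, the moduli space of rank two
stable bundles with fixed odd determinant on a curve of genus $g\geq3$.
The proof yields the higher corrections as well. The quantum relations
depend on $g$ constants. We show that the nilpotency of the theta class of
the Jacobian forces these constants to alternate in sign. The first one then
comes from the fact that two points of a projective space lie on one line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth complex projective curve $\Sigma$ of genus $g\geq3$ and a line
bundle $\Lambda$ of degree one on it. The stable bundles of rank two and
determinant $\Lambda$ form a smooth projective variety $\M$ of complex
dimension $3g-3$. The group $H^2(\M;\ZZ)$ is generated by an ample class
$\alpha$, and $c_1(\M)=2\alpha$~\cite{Ra}. Write $A\in H_2(\M;\ZZ)$ for the
class with $\alpha[A]=1$. From now on cohomology has rational coefficients.

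We recall what is needed about quantum cohomology (see~\cite{RT}
and~\cite{Be}, and~\cite{LT} for the agreement of the two definitions).
Let $X$ be a smooth projective variety whose rational curves all represent
multiples of a class $B$, with $\nu=c_1(X)[B]>0$. The genus zero
Gromov--Witten invariants $\Psi^X_{dB}$ define a product on $H^*(X)$ by
\[
 a*b=\sum_{d\geq0}\Phi_d(a,b),\qquad
 \int_X\Phi_d(a,b)\cup c=\Psi^X_{dB}(a,b,c).
\]
Here $\Phi_0$ is the cup product and $\Phi_d$ lowers the total degree by
$2\nu d$. The resulting ring $QH^*(X)$ is associative and graded
commutative with unit $1$, and symplectomorphisms of $X$ act on it by
automorphisms. If $H^1(C,f^*TX)=0$ for all genus zero stable maps
$f:C\to X$ of class $dB$, then the space $\Mbar_{0,3}(X,dB)$ of stable maps
is an orbifold of the expected dimension, and $\Psi^X_{dB}(a,b,c)$ is the
integral over it of $ev_1^*a\cup ev_2^*b\cup ev_3^*c$.

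A presentation of $QH^*(\M)$ was predicted in~\cite{BJSV}, and Siebert and
Tian proposed to establish it by induction on the genus~\cite{Si}. The main
theorem of Mu\~noz's paper~\cite[theorem 18]{M1} confirms the two leading
terms of the predicted relations. Its proof describes the lines in $\M$ by
wall-crossing, computes the degree one invariants of the generators,
identifies them with Donaldson invariants of $\Sigma\times\PP^1$, and then
uses the instanton Floer ring of $\Sigma\times S^1$. In~\cite{M2} Mu\~noz
obtained the whole presentation. He showed that the relations obey a
recursion with unknown constants, which he found by the same comparison with
Floer theory. He later published a proof without gauge theory~\cite{M3}.

Our aim is to prove~\cite[theorem 18]{M1}, in the stronger form
of~\cite{M2}, without a formula for the degree one invariants. The idea is
that some combinations of the relations need no first correction, because
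their leading terms pull back to a vanishing power of the theta class on the
family of extensions that carries the lines. This fixes all the constants up
to a common factor, and one line in $\PP^{g-1}$ fixes the factor. So we use
no Floer homology, Donaldson invariants or wall-crossing. We also do without
the Chern and Segre classes of the bundle of extensions, the quantum relation
of its projectivisation, and the formula of~\cite[lemmas 9 and 10]{M1}.
Only one intersection number of $\M$ enters.

The theorem itself is Mu\~noz's, and so are two of the steps, which we prove
again in full: the passage to the family of
extensions~\cite[lemma 8]{M1}, and the shape of the
recursion~\cite[section 5]{M2}. The family is due to Ramanan~\cite{Ra}, and
King and Newstead~\cite[\S4]{KN} pulled the classical relations back to it.
Studying a rational curve through the splitting of a bundle on the rulings of
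$\Sigma\times\PP^1$ is a known method~\cite{Ki,Ca}. Our contribution is the
determination of the constants in propositions~\ref{prop:alt}
and~\ref{prop:c1}. The avoidance of gauge theory is not new, in view
of~\cite{M3}. We know that note only from its abstract, so the detailed
comparison above is with~\cite{M1,M2}.

Section~\ref{sec:classical} states the facts on ordinary cohomology that we
quote. The lines are found in section~\ref{sec:lines}, and
section~\ref{sec:GW} extracts the one statement about their invariants that
we need. The theorem is proved in section~\ref{sec:quantum}, and
section~\ref{sec:g3} illustrates the argument in genus three.

\section{Ordinary cohomology of $\M$}\label{sec:classical}

Let $\sigma\in H^2(\Sigma)$ be the class of a point, and let
$\delta_1,\dots,\delta_{2g}$ be a symplectic basis of $H^1(\Sigma;\ZZ)$ with
$\delta_j\delta_{j+g}=\sigma$. A universal bundle $\cU$ on $\Sigma\times\M$
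gives classes $\alpha,\psi_j,\beta$ of degrees $2,3,4$ through
\begin{equation}\label{eq:c2}
 c_2(\End_0\cU)=2\sigma\alpha+4\sum_j\delta_j\psi_j-\beta .
\end{equation}
Consider the free graded commutative algebras
\[
 \bA=\QQ[\alpha,\beta]\otimes\textstyle\bigwedge(\psi_1,\dots,\psi_{2g}),
 \qquad P=\QQ[\alpha,\beta,\gamma],\quad \deg\gamma=6 .
\]
We map $P$ to $\bA$ by $\gamma\mapsto-2\sum_{j=1}^g\psi_j\psi_{j+g}$. (This
is the class $\gamma$ of~\cite{KN}, where the opposite sign convention is
used for the basis.) For $u\in\bA$, let $[u]\in H^*(\M)$ be its value under
the cup product.

The mapping class group acts symplectically on $\M$
(see~\cite[section 3.1]{Si}). On cohomology it acts through $\Spz$, which
fixes $\alpha,\beta,\gamma$ and acts on the $\psi_j$ by the standard
representation. For $0\leq k\leq g$, let $V_k$ be the primitive part of
$\bigwedge^k(\psi_1,\dots,\psi_{2g})$, that is, the kernel of multiplication
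by $\gamma^{g-k+1}$. It contains
\[
 e_k=\psi_1\cdots\psi_k \qquad (e_0=1).
\]
The $\Spz$-modules $V_k$ are absolutely irreducible and pairwise
non-isomorphic.

\begin{prop}[\cite{KN,ST,Th}]\label{prop:classical}
Starting from $(q^1_0,q^2_0,q^3_0)=(1,0,0)$, define $q^1_r,q^2_r,q^3_r\in P$,
homogeneous of degrees $2r$, $2r+2$, $2r+4$, by
\[
 q^1_{r+1}=\alpha q^1_r+r^2q^2_r,\qquad
 q^2_{r+1}=\beta q^1_r+\tfrac{2r}{r+1}q^3_r,\qquad
 q^3_{r+1}=\gamma q^1_r,
\]
and put $I_r=(q^1_r,q^2_r,q^3_r)$. Then $v\otimes f\mapsto[vf]$ is an
isomorphism
\[
 \bigoplus_{k=0}^{g}V_k\otimes P/I_{g-k}\cong H^*(\M).
\]
Moreover $\int_{\M}[\gamma^{g-1}]=2^{g-1}g!$.
\end{prop}

The isomorphism is~\cite[proposition 2.5 and theorem 3.1]{KN}. The number is
due to Thaddeus~\cite{Th}: integrating $\gamma f$ in genus $g$ gives $2g$
times the integral of $f\in P$ in genus $g-1$, and the moduli space in genus
one is a point. Observe that $I_r$ is zero in degrees below $2r$. In degree
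$2r$ it is spanned by $q^1_r$, in which $\alpha^r$ has coefficient $1$.

\section{Lines in $\M$}\label{sec:lines}

Let $\Jac$ be the Jacobian of $\Sigma$ and $\cL$ a Poincar\'e bundle on
$\Sigma\times\Jac$, normalised so that $c_1(\cL)=\sum\delta_j\phi_j$ with
$\phi_j\in H^1(\Jac)$. The theta class is
$\omega=\sum_{j=1}^g\phi_j\phi_{j+g}$. We have $c_1(\cL)^2=-2\sigma\omega$
and $\int_{\Jac}\omega^g=g!$.

For $L\in\Jac$, the extensions $0\to L\to E\to\Lambda L^{-1}\to0$ are
classified by $H^1(\Sigma,L^2\Lambda^{-1})$, which has dimension $g$. The
projective spaces of nonzero classes form a $\PP^{g-1}$-bundle $N\to\Jac$,
with a universal extension
\begin{equation}\label{eq:univ}
 0\to\cL\otimes\cO_N(1)\to\mathbb E\to\Lambda\otimes\cL^{-1}\to0
\end{equation}
on $\Sigma\times N$. A nonsplit extension is stable, since a line subbundle
of positive degree would map isomorphically to $\Lambda L^{-1}$ and split it.
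Hence there is a morphism $i:N\to\M$. With $h=c_1(\cO_N(1))$,
\[
 c_2(\End_0\mathbb E)=-(h+2c_1(\cL)-\sigma)^2
 =2\sigma(h+4\omega)-4h\,c_1(\cL)-h^2,
\]
and comparison with~\eqref{eq:c2} gives
\begin{equation}\label{eq:pull}
 i^*\alpha=h+4\omega,\qquad i^*\psi_j=-h\phi_j,\qquad i^*\beta=h^2 .
\end{equation}

Every rational curve in $N$ lies in a fibre, as $\Jac$ contains none. Let
$\ell$ be the class of a line in a fibre. Then $c_1(N)[\ell]=g$, and
$i_*\ell=A$ by~\eqref{eq:pull}. By a \emph{line} in $\M$ or $N$ we mean a
morphism from $\PP^1$ of class $A$ or $\ell$, respectively.

\begin{prop}\label{prop:lines}
Each line $f$ in $\M$ equals $i\circ\tilde f$ for exactly one line $\tilde f$
in $N$, and $H^1(\PP^1,f^*T\M)=0$.
\end{prop}

\begin{proof}
Let $E=(\mathrm{id}\times f)^*\cU$, a bundle on $S=\Sigma\times\PP^1$. Its
determinant is $\Lambda\boxtimes\cO(d)$ for some $d$, and~\eqref{eq:c2} gives
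$4c_2(E)-2d=2$. So $d$ is odd, and after twisting by a line bundle from
$\PP^1$ we have $d=1$ and $c_2(E)=1$.

On each ruling $\{p\}\times\PP^1$ the bundle $E(-1)$ has Euler characteristic
$1$. Its direct image on $\Sigma$ therefore has positive rank, so there is a
nonzero map $s:L\boxtimes\cO(a)\to E$ with $L\in\Pic\Sigma$ and $a\geq1$.
Recall that $\Pic S=\Pic\Sigma\times\ZZ$. Dividing $s$ by the divisorial part
of its zero scheme does not decrease $a$, so we may assume that $s$ has
finitely many zeros. Stability of $E|_{\Sigma\times\{t\}}$ gives
$\deg L\leq0$. The length of the zero scheme is
\[
 c_2\bigl(E\otimes(L\boxtimes\cO(a))^{-1}\bigr)=(1-a)+(2a-1)\deg L .
\]
Neither summand is positive. Thus $a=1$, $\deg L=0$ and $s$ has no zeros,
and we obtain an exact sequence
\begin{equation}\label{eq:ext}
 0\to L\boxtimes\cO(1)\to E\to\Lambda L^{-1}\boxtimes\cO\to0 .
\end{equation}
Its class lies in $H^1(\Sigma,L^2\Lambda^{-1})\otimes H^0(\PP^1,\cO(1))$,
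and by stability it vanishes at no $t\in\PP^1$. So it defines a line
$\tilde f$ in the fibre of $N$ over $L$, and $i\circ\tilde f=f$. Any line
lifting $f$ pulls~\eqref{eq:univ} back to a sequence of the
form~\eqref{eq:ext}. The subbundle in such a sequence is determined by $E$,
since on each ruling it is the only copy of $\cO(1)$ in $\cO(1)\oplus\cO$.
Hence the lift is unique.

Finally, $f^*T\M$ is the first higher direct image of $\End_0E$ on $\PP^1$,
so $H^1(\PP^1,f^*T\M)=H^2(S,\End_0E)$. By~\eqref{eq:ext}, $\End_0E$ is
filtered by line bundles of degrees $1,0,-1$ on the rulings. These have
$H^2=0$ by the K\"unneth formula.
\end{proof}

\begin{cor}\label{cor:three}
For $a,b,c\in H^*(\M)$ we have
$\Psi^{\M}_A(a,b,c)=\Psi^N_\ell(i^*a,i^*b,i^*c)$.
\end{cor}

\begin{proof}
A genus zero stable map of class $A$ or $\ell$ consists of one line and
possibly some contracted trees, and it has no nontrivial automorphisms. It is
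unobstructed. For $\M$ this follows from proposition~\ref{prop:lines}. For
$N$ it holds because $TN$, along a fibre, is an extension of a trivial bundle
by $T\PP^{g-1}$. So $\Mbar_{0,3}(N,\ell)$ and $\Mbar_{0,3}(\M,A)$ are compact
complex manifolds of dimension $3g-1$. Composition with $i$ is a morphism
between them, compatible with the evaluation maps. It is bijective by
proposition~\ref{prop:lines}, and hence an isomorphism.
\end{proof}

\section{One value of $\Psi_A^{\M}$}\label{sec:GW}

For $u\in\bA$, let $\widehat u\in QH^*(\M)$ be its value under the quantum
product. In particular $\widehat\gamma=-2\sum\psi_j*\psi_{j+g}$, as
in~\cite{M1}. The map $u\mapsto\widehat u$ is an $\Spz$-equivariant ring
homomorphism. If $u$ is homogeneous of degree $n$, then $\widehat u$ is $[u]$
plus terms of degrees $n-4,n-8,\dots$.

Let $H^*(\Jac)[h]$ be the polynomial ring in a free variable $h$ of degree
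$2$. Following~\eqref{eq:pull}, define a homomorphism
$\rho:\bA\to H^*(\Jac)[h]$ by
\[
 \rho(\alpha)=h+4\omega,\qquad\rho(\psi_j)=-h\phi_j,\qquad\rho(\beta)=h^2 .
\]
Then $\rho(\gamma)=-2\omega h^2$.

\begin{prop}\label{prop:GW}
Let $u\in\bA$ be homogeneous of degree $6g-2$, and suppose that
$\rho(u)=\lambda\,\omega^gh^{2g-1}$ with $\lambda\in\QQ$, possibly zero. Then
$\int_{\M}\widehat u=\lambda\,g!$.
\end{prop}

\begin{proof}
Let $(X,B)$ be $(\M,A)$ or $(N,\ell)$. In both cases
$\dim_{\mathbb R}X+2c_1(X)[B]=6g-2$. Take homogeneous classes
$a_1,\dots,a_n$ on $X$ of total degree $6g-2$, and expand their quantum
product from left to right. A term of top degree uses $\Phi_1$ once and the
cup product at every other step. Therefore
\[
 \int_Xa_1*\dots*a_n=\sum_{j=2}^n
 \Psi^X_B(a_1\cup\dots\cup a_{j-1},\ a_j,\ a_{j+1}\cup\dots\cup a_n).
\]
By corollary~\ref{cor:three}, we may thus compute $\int_{\M}\widehat u$ by
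evaluating $u$ at $i^*\alpha,i^*\psi_j,i^*\beta$ in $QH^*(N)$ and integrating
over $N$.

If $s\in H^*(\Jac)$, then $s*a=s\cup a$ for all $a\in H^*(N)$. Indeed, each
genus zero stable map lies in a fibre, so for $d>0$ the integrand of
$\Psi^N_{d\ell}(s,a,b)$ is pulled back from $\Mbar_{0,2}(N,d\ell)$ by
forgetting the first point, and its integral is zero. Also, for $j<g$ the
$j$-th quantum power of $h$ equals its $j$-th cup power, since corrections
lower the degree by at least $2g$. As $g\geq3$, this applies to $j=2$. So the
formulas~\eqref{eq:pull} remain true with quantum products, and
$\int_{\M}\widehat u$ is the integral over $N$ of $\rho(u)$ evaluated in
$QH^*(N)$. This integral is
\[
 \lambda\int_N(\omega^g\cup h^{g-1})*h^{g-1}*h
 =\lambda\,\Psi^N_\ell(\omega^g\cup h^{g-1},h^{g-1},h).
\]
Now $\omega^g$ is $g!$ times the class of a fibre $\PP^{g-1}$. In that fibre
one line passes through two given points, and it meets a general hyperplane
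once.
\end{proof}

\section{The quantum relations of $\M$}\label{sec:quantum}

A \emph{deformation} of a homogeneous element $u_0$ of degree $n$, in $\bA$
or in $P$, is a sum $u_0+u_1+\cdots$ with $u_j$ homogeneous of degree $n-4j$.
For $0\leq r\leq g$ consider the ideal
\[
 J_r=\{f\in P:\ \widehat{e_{g-r}f}=0\}.
\]
Thus $J_g$ is the ideal of quantum relations among $\alpha$, $\beta$ and
$\widehat\gamma$. The next two statements follow~\cite[section 5]{M2}.

\begin{lem}\label{lem:J}
\textup{(a)} The component of highest degree of a nonzero element of $J_r$
lies in $I_r$.

\textup{(b)} Every homogeneous element of $I_r$ has a deformation in $J_r$.

\textup{(c)} If $r<g$, then $\gamma J_r\subset J_{r+1}\subset J_r$.
\end{lem}

\begin{proof}
Put $k=g-r$. By proposition~\ref{prop:classical}, $[e_kf]=0$ if and only if
$f\in I_r$. This gives (a).

For any $f\in P$, the map $V_k\to H^*(\M)$, $v\mapsto\widehat{vf}$, is
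equivariant. By Schur's lemma and proposition~\ref{prop:classical},
$\widehat{e_kf}$ lies in the graded subspace $[e_kP]$. If it is nonzero, write
its highest component as $[e_kf']$ with $f'$ homogeneous. Replacing $f$ by
$f-f'$ lowers the degree of $\widehat{e_kf}$. Start with a homogeneous
$f\in I_r$ of degree $n$ and repeat this until $\widehat{e_kf}=0$. The terms
subtracted have degrees among $n-4,n-8,\dots$, which proves (b).

The inclusion $J_{r+1}\subset J_r$ holds because $e_k=e_{k-1}\psi_k$. For the
other one, note that
$e_{k-1}\gamma=-2\sum_{j=k}^ge_{k-1}\psi_j\psi_{j+g}$, and that each
$e_{k-1}\psi_j$ in this sum is an $\Spz$-translate of $e_k$.
\end{proof}

\begin{prop}\label{prop:shape}
There are $c_1,\dots,c_g\in\QQ$ such that $J_r=(Q^1_r,Q^2_r,Q^3_r)$ for
$0\leq r\leq g$, where $(Q^1_0,Q^2_0,Q^3_0)=(1,0,0)$ and
\begin{equation}\label{eq:rec}
 \left\{\begin{array}{l}
 Q^1_{r+1}=\alpha Q^1_r+r^2Q^2_r,\\[2pt]
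 Q^2_{r+1}=(\beta+c_{r+1})Q^1_r+\frac{2r}{r+1}Q^3_r,\\[2pt]
 Q^3_{r+1}=\gamma Q^1_r .
 \end{array}\right.
\end{equation}
\end{prop}

\begin{proof}
For any choice of constants, $Q^m_r$ is a deformation of $q^m_r$ for
$m=1,2,3$. If these three polynomials lie in $J_r$, then they generate it, by
lemma~\ref{lem:J}(a) and induction on the degree. For $r=0$ they do lie in
$J_r$, by lemma~\ref{lem:J}(b).

Assume this for some $r<g$. By lemma~\ref{lem:J}(a), the elements of $J_r$ of
degree at most $2r$ are the scalar multiples of $Q^1_r$. Choose deformations
$S^1,S^2\in J_{r+1}\subset J_r$ of $q^1_{r+1},q^2_{r+1}$. The differences
\[
 S^1-\alpha Q^1_r-r^2Q^2_r,\qquad S^2-\beta Q^1_r-\tfrac{2r}{r+1}Q^3_r
\]
lie in $J_r$ and have degrees at most $2r-2$ and $2r$. So the first is zero,
and the second is $c_{r+1}Q^1_r$ for some $c_{r+1}\in\QQ$. Lastly
$\gamma Q^1_r\in J_{r+1}$ by lemma~\ref{lem:J}(c).
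\end{proof}

We find the constants from the following observation. Let
$u=u_0+u_1+\cdots\in\bA$ be a deformation of an element $u_0$ of degree $n$,
with $\widehat u=0$. Let $z\in\bA$ be homogeneous of degree $6g-2-n$.
Integrating $\widehat{uz}=0$ over $\M$ gives
\begin{equation}\label{eq:pair}
 \int_{\M}\widehat{u_0z}+\int_{\M}[u_1z]=0 .
\end{equation}
By proposition~\ref{prop:GW} with $\lambda=0$ and Poincar\'e duality, it
follows that
\begin{equation}\label{eq:vanish}
 \rho(u_0)=0\quad\Longrightarrow\quad[u_1]=0 .
\end{equation}

\begin{prop}\label{prop:alt}
For $2\leq r\leq g$ we have $c_r=-c_{r-1}$.
\end{prop}

\begin{proof}
Put $Z_{-1}=0$, $Z_r=Q^1_r$ for $0\leq r\leq g$, and
$Z_{g+1}=\alpha Q^1_g+g^2Q^2_g$. By~\eqref{eq:rec},
\begin{equation}\label{eq:Z}
 Z_{r+1}=\alpha Z_r+r^2(\beta+c_r)Z_{r-1}+2r(r-1)\gamma Z_{r-2},
 \qquad1\leq r\leq g .
\end{equation}
For $0\leq r\leq g$ the ideal $J_r$ contains $Z_{r+1}$, $Z_r$ and
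$\gamma Z_{r-1}$. It therefore contains
\[
 F_r=\alpha Z_{r+1}-(r+1)\beta Z_r+2r(r+1)\gamma Z_{r-1},
\]
whose components have degrees $2r+4,2r,2r-4,\dots$.

Let a bar denote the substitution
$(\alpha,\beta,\gamma)=(h+x,\,h^2,\,-\frac12h^2x)$, where $x$ is a variable
of degree $2$. For $x=4\omega$ this is $\rho$. Put
$D_r=\bar Z_r-rh\bar Z_{r-1}$, so that $D_0=1$ and $D_1=x$. Expanding the
$D$'s shows that~\eqref{eq:Z} and the definition of $F_r$ become
\begin{gather}
 (D_{r+1}-xD_r)+rh\,(D_r-xD_{r-1})=r^2c_r\bar Z_{r-1},\label{eq:D}\\
 \bar F_r=(h+x)D_{r+1}+(r+1)hx\,D_r .\label{eq:F}
\end{gather}
The right side of~\eqref{eq:D} has degree at most $2r-2$. By induction, the
component of $D_r$ of degree $2r$ is $x^r$. So by~\eqref{eq:F}, the component
of $\bar F_r$ of degree $2r+4$ is divisible by $x^{r+1}$. On the Jacobian
\[
 \phi_1\cdots\phi_{g-r}\,\omega^{r+1}=0,
\]
because only $r$ summands of $\omega$ survive multiplication by
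$\phi_1\cdots\phi_{g-r}$, and each has square zero.
Hence~\eqref{eq:vanish} applies to $u=e_{g-r}F_r$. It says that the component
of $F_r$ of degree $2r$ lies in $I_r$. This component is then $\kappa_rq^1_r$
for some $\kappa_r\in\QQ$.

Now let $1\leq r\leq g$ and specialise~\eqref{eq:D} and~\eqref{eq:F} in two
ways:
\begin{align*}
 \bar F_r-x\bar F_{r-1}&=r^2c_r\,x\bar Z_{r-1}&&\text{when }h=0,\\
 \bar F_r+rh\bar F_{r-1}&=r^2c_r\,h\bar Z_{r-1}&&\text{when }x=0.
\end{align*}
The leading term of $D_j$ gives $\bar q^1_j=jh\,\bar q^1_{j-1}+x^j$. So
$\bar q^1_j$ equals $x^j$ when $h=0$, and $j!\,h^j$ when $x=0$. Take the
coefficient of $x^r$ in the first equation, and that of $h^r$, divided by
$r!$, in the second. We get
\[
 \kappa_r-\kappa_{r-1}=r^2c_r,\qquad\kappa_r+\kappa_{r-1}=rc_r .
\]
Thus $2\kappa_r=r(r+1)c_r$ and $2\kappa_{r-1}=-r(r-1)c_r$. For $r\geq2$, the
first of these at index $r-1$ reads $2\kappa_{r-1}=r(r-1)c_{r-1}$, and the
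result follows.
\end{proof}

\begin{prop}\label{prop:c1}
$c_1=(-1)^{g-1}8$.
\end{prop}

\begin{proof}
The ideal $J_1$ contains $\alpha$ and $\beta+c_1$. By lemma~\ref{lem:J}(c),
$u=\gamma^{g-1}(\alpha^2-\beta-c_1)$ lies in $J_g$. Since $\omega^{g+1}=0$,
its leading term satisfies
\[
 \rho(u_0)=(-2\omega h^2)^{g-1}(8\omega h+16\omega^2)
 =8(-2)^{g-1}\omega^gh^{2g-1}.
\]
By propositions~\ref{prop:GW} and~\ref{prop:classical},
equation~\eqref{eq:pair} with $z=1$ is
$8(-2)^{g-1}g!-c_1\,2^{g-1}g!=0$.
\end{proof}

The predicted relations are the following polynomials.

\begin{defn}[{\cite[definition 15]{M1}}]\label{def:R}
Let $R^m_g$, $m=1,2,3$, be the polynomials produced by the
recursion~\eqref{eq:rec} with $(-1)^r8$ in place of $c_r$. Let $\hat R^m_g$
be obtained from $R^m_g$ by multiplying its component of degree
$\deg q^m_g-4j$ by $(-1)^{gj}$, for each $j\geq0$.
\end{defn}

\begin{thm}\label{thm:main}
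Let $g\geq3$. There are unique deformations $Q^1_g,Q^2_g,Q^3_g$ of
$q^1_g,q^2_g,q^3_g$ that vanish at $(\alpha,\beta,\widehat\gamma)$ in
$QH^*(\M)$ and such that $Q^3_g$ has no term in $\alpha^g$. They are
\[
 Q^m_g=\hat R^m_g,\qquad m=1,2,3,
\]
and the $\Spz$-invariant part of $QH^*(\M)$ is
$P/(\hat R^1_g,\hat R^2_g,\hat R^3_g)$. More generally,
\[
 QH^*(\M)\cong\bigoplus_{k=0}^{g-1}
 V_k\otimes P/(Q^1_{g-k},Q^2_{g-k},Q^3_{g-k}),
\]
where the $Q^m_r$ are given by~\eqref{eq:rec} with $c_r=(-1)^{g+r}8$.
\end{thm}

In particular $\deg(Q^m_g-\hat R^m_g)\leq\deg q^m_g-8$, which is the
assertion of~\cite[theorem 18]{M1}.

\begin{proof}
Proposition~\ref{prop:shape} provides such deformations, since
$Q^3_g=\gamma Q^1_{g-1}$ has no term in $\alpha^g$. They are unique because
the only elements of $J_g$ of degree at most $2g$ are the scalar multiples of
$Q^1_g=\alpha^g+\cdots$. Propositions~\ref{prop:alt} and~\ref{prop:c1} give
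$c_r=(-1)^{g+r}8$. The component of $Q^m_g$ of degree $\deg q^m_g-4j$ is
homogeneous of degree $j$ in $c_1,\dots,c_g$. It is therefore $(-1)^{gj}$
times the corresponding component of $R^m_g$, so $Q^m_g=\hat R^m_g$.

The translates of $e_k$ span $V_k$, so $v\otimes f\mapsto\widehat{vf}$
defines an equivariant map $\bigoplus_kV_k\otimes P/J_{g-k}\to QH^*(\M)$.
Filter both sides by degree. By lemma~\ref{lem:J}(a) and (b), the associated
graded map is the isomorphism of proposition~\ref{prop:classical}. So the map
is bijective. The summand $k=g$ is zero, and the summand $k=0$ is the
invariant part.
\end{proof}

\section{The example of genus three}\label{sec:g3}

For $g=3$ the argument of proposition~\ref{prop:alt} can be followed by hand.
We have $Z_2=\alpha^2+\beta+c_1$ and
$Z_3=\alpha^3+5\alpha\beta+4\gamma+(c_1+4c_2)\alpha$, so that
\[
 F_2=(\alpha^4+2\alpha^2\beta-3\beta^2+16\alpha\gamma)
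 +\bigl((c_1+4c_2)\alpha^2-3c_1\beta\bigr).
\]
The substitution turns the first bracket into $x^3(x+4h)$. The second must
then be proportional to $q^1_2=\alpha^2+\beta$, which means $c_2=-c_1$. In
the same way the component of $F_3$ of degree $6$,
\[
 (c_1+4c_2+9c_3)\alpha^3+(5c_1-16c_2+9c_3)\alpha\beta+24c_1\gamma,
\]
must be proportional to $q^1_3=\alpha^3+5\alpha\beta+4\gamma$. This imposes
two conditions, and both reduce to $c_3=c_1$. Since $c_1=8$, the relations
are
\[
 \alpha^3+5\alpha\beta+4\gamma-24\alpha,\quad
 (\beta+8)(\alpha^2+\beta+8)+\tfrac43\alpha\gamma,\quad
 \gamma(\alpha^2+\beta+8),
\]
in agreement with~\cite[proposition 19]{M1}.

\end{document}
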